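\documentclass[twoside,11pt]{article}
\usepackage{latexsym,amssymb,amsmath,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\newtheorem{ex}[te]{Example}
\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm} }
\def\o{\omega}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\W{{\mathbb W}}
\def\M{{\mathbb M}}
\def\BH{{\mathbb H}}
\def\BG{{\mathbb G}}
\def\BS{{\mathbb S}}
\def\la{\langle}
\def\ra{\rangle}
\def\Aut{\mathop{\mathrm{Aut}}\nolimits}
\def\Age{\mathop{\mathrm{Age}}\nolimits}
\def\tp{\mathop{\mathrm{tp}}\nolimits}
\def\ext{\mathop{\mathrm{ext}}\nolimits}
\def\Rado{\BG_{\mathrm{Rado}}}
\def\SAP{\mathrm{SAP}}
\def\FAP{\mathrm{FAP}}
\begin{document}
\thispagestyle{plain}
\begin{center}
{\large \bf ISOMORPHIC POSETS OF COPIES OF ULTRAHOMOGENEOUS\\[1mm]
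STRUCTURES WITH FREE AMALGAMATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The poset of copies $\P(\X)$ of a relational structure $\X$ consists of its substructures isomorphic to $\X$, ordered by inclusion. We solve the isomorphism problem for these posets in the class of countable ultrahomogeneous structures of finite languages having free amalgamation. For two such structures $\X$ and $\Y$, the posets $\P(\X)$ and $\P(\Y)$ are isomorphic iff they are elementarily equivalent iff $\X$ and $\Y$ become bi-definable after adding a generic linear order. Consequently, $\P(\X)$ determines $\X$ up to finitely many possibilities in each language, and for finitely constrained structures the isomorphism of posets of copies is decidable. We also classify the countable ultrahomogeneous graphs by their posets of copies.
\end{abstract}

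\section{Introduction}\label{S1}
A {\it copy} of a relational structure $\X$ is a set $A\subset X$ inducing a substructure isomorphic to $\X$, and $\P(\X)$ stands for the set of all copies, ordered by inclusion. In this paper languages are finite and relational, and ``countable'' means ``countably infinite''. An ultrahomogeneous structure $\X$ has {\it free amalgamation} iff, whenever $\B_1,\B_2\in\Age\X$ agree on $B_1\cap B_2$, their union (with no new tuples in the relations) belongs to $\Age\X$. Examples are the Rado graph $\Rado$, the Henson graphs $\BH_n$, the continuum many Henson digraphs \cite{Hen}, and the generic uniform hypergraphs, with or without a forbidden clique.

A basic aim of the study of posets of copies is to classify structures according to these posets (see \cite{Kdif}). This has been approached mostly through invariants. Kurili\'c and Kuzeljevi\'c \cite{KK} found the order types of maximal chains of copies of all countable ultrahomogeneous graphs; the answer is the same for $\Rado$ and for all $\BH_n$. Forcing-related properties \cite{KT,GT} distinguish $\P(\Rado)$ from $\P(\BH_3)$. General properties of copies of ultrahomogeneous structures are established in \cite{KK2,KK3,LPSW}, and permutations preserving the copies of the Rado graph are studied in \cite{CLPTW}, following work of Laflamme, Pouzet and Sauer. It is also known that the poset does not determine the structure \cite{KT2}:

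\begin{te}[Kurili\'c and Todor\v cevi\'c]\rm\label{TKT}
The Rado graph and the random tournament have isomorphic posets of copies.
\end{te}

Their proof orders the vertices and reads edges as forward arcs and non-edges as backward arcs. We show that, under free amalgamation, recoding along a linear order is the only reason for two posets of copies to be isomorphic.

For a finite $F\subset X$, an {\it orbit over} $F$ is an orbit on $X\setminus F$ of the pointwise stabilizer $\Aut_F\X$. We call a bijection $f:X\to Y$ an {\it asymptotic isomorphism} of $\X$ and $\Y$ iff, for each finite $F\subset X$, the image of each orbit over $F$ differs by a finite set from an orbit of $\Y$ over $f[F]$. The {\it generic ordering} $\X^<$ is the Fra\"{\i}ss\'e limit of the class of all linearly ordered members of $\Age\X$. Two $\o$-categorical structures are {\it bi-definable} iff some bijection between their domains conjugates one automorphism group onto the other. Our main result is the following.

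\begin{te}\rm\label{Tmain}
For countable ultrahomogeneous structures $\X$ and $\Y$ with free amalgamation, possibly of different languages, the following conditions are equivalent:

(a) the posets $\P(\X)$ and $\P(\Y)$ are isomorphic;

(b) the posets $\P(\X)$ and $\P(\Y)$ are elementarily equivalent;

(c) there is an asymptotic isomorphism of $\X$ and $\Y$;

(d) the generic orderings $\X^<$ and $\Y^<$ are bi-definable;

(e) the topological groups $\Aut\X^<$ and $\Aut\Y^<$ are isomorphic.
\end{te}

So $\P(\X)$, which is also the poset of elementary submodels of $\X$, carries exactly the same information as the extremely amenable group associated with $\X$ by Kechris, Pestov and Todor\v cevi\'c \cite{KPT}. Condition (d) is easy to test, and we obtain:

\begin{te}\rm\label{Tcons}
Let $\X$ and $\Y$ range over the countable ultrahomogeneous structures with free amalgamation.

(I) For each $\X$ and each language there are, up to isomorphism, only finitely many $\Y$ of that language with $\P(\Y)\cong\P(\X)$. So the Henson digraphs have continuum many pairwise non-isomorphic posets of copies.

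(II) If $\X$ and $\Y$ are given by finite lists of forbidden irreducible substructures, then it is decidable whether $\P(\X)\cong\P(\Y)$.

(III) If $\X$ and $\Y$ are uniform hypergraphs of arities $\geq 2$, each having an edge, then $\P(\X)\cong\P(\Y)$ iff $\Y$ is isomorphic to $\X$ or to its complement.

\noindent
Moreover, without any assumption on amalgamation:

(IV) Two countable ultrahomogeneous graphs have isomorphic posets of copies iff, up to complementation, they are isomorphic or both are disjoint unions of finite complete graphs.
\end{te}

The main step is to recover the orbits of $\X$ from the order $\P(\X)$, modulo small sets. Section \ref{S3} shows what follows from such a recovery, and Section \ref{S4} carries it out and proves Theorem \ref{Tmain}. In Section \ref{S5} we prove Theorem \ref{Tcons} and answer the question which closes \cite{CLPTW}. In Section \ref{S6} we weaken the assumption on $\Y$ and show that strong amalgamation alone is not sufficient.

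\section{Preliminaries}\label{S2}
Here we fix notation and collect the facts needed later; for model theory we refer to \cite{Hod}. By $\SAP$ and $\FAP$ we denote the classes of countable ultrahomogeneous structures with strong and with free amalgamation, so that $\FAP\subset\SAP$. A structure $\W$ with $\Age\W\subset\Age\X$ has the {\it extension property} iff each one-point extension in $\Age\X$ of a finite (possibly empty) substructure of $\W$ is realized in $\W$.

\begin{fac}\rm\label{Fbasic}
(See \cite{Hod,KK3}) Let $\X\in\SAP$.

(a) Two points are in the same orbit over $F$ iff they have the same quantifier-free type over $F$. There are finitely many orbits over $F$, and they are infinite.

(b) Let $\W$ be countable and $\Age\W\subset\Age\X$. Each embedding of a finite substructure of $\W$ into $\X$ extends to $\W$. Also, $\W\cong\X$ iff $\W$ has the extension property.

(c) A set $A\subset X$ is a copy iff it meets each orbit $O$ over a finite subset of $A$. In that case the sets $O\cap A$ are the orbits of the structure $A$. Cofinite sets are copies.

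(d) $X$ can be partitioned into two sets, each of which meets all orbits.
\end{fac}

Let $\X\in\SAP$. If $F\subset E$ are finite and $O$ is an orbit over $F$, then $O\setminus E$ is a non-empty union of orbits over $E$. Thus the orbits form a base for a topology on $X$. A set is {\it dense} iff it meets all orbits; these are the large copies of \cite{KK2,KK3}. A set $N$ is {\it nowhere dense} iff each orbit contains an orbit disjoint from $N$. The nowhere dense sets form an ideal which contains all finite sets and no orbit.

We call $U\subset X$ {\it tame} iff its boundary is nowhere dense, that is, each orbit contains an orbit which is either included in $U$ or disjoint from $U$. Finite changes do not affect tameness. For a copy $A$, the expressions dense, nowhere dense and tame {\it in} $A$ always refer to the orbits of the structure $A$, and not to the subspace topology.

A structure is {\it irreducible} iff each two of its points occur together in some tuple of some of its relations.

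\begin{fac}\rm\label{Firr}
If $\X\in\FAP$ and all irreducible substructures of a finite structure $\B$ belong to $\Age\X$, then $\B\in\Age\X$.
\end{fac}
\dok
If $u\neq v$ do not occur in a common tuple, then $\B$ is the union of its substructures on $B\setminus\{u\}$ and $B\setminus\{v\}$. Now use induction on $|B|$.
\kdok

For $\X\in\SAP$ the generic ordering exists and can be regarded as an expansion $\la\X,<\ra$ of $\X$ (see \cite{KPT}). Let $K_n(\X)$ be the finite set of members of $\Age\X$ with domain $n=\{0,\dots,n-1\}$. An injective $n$-tuple $\bar x$ determines a structure $\tp_\X\bar x\in K_n(\X)$, its {\it type}. For $\B\in K_n(\X)$ and an increasing map $e:k\to n$, let $\B^e\in K_k(\X)$ be the pull-back of $\B$. Let $\ext\B$ be the set of extensions of $\B$ in $K_{n+1}(\X)$.

We say that $\X$ has the {\it ordered Ramsey property} iff for each $\B\in K_l(\X)$ and $r<\o$ there are $N$ and $\C\in K_N(\X)$ with the following property. For each $r$-colouring of the increasing maps $k\to N$, $k\leq l$, there is an increasing $d:l\to N$ such that $\C^d=\B$ and the colour of $d\circ e$ depends only on $\B^e$. This is the usual Ramsey property of $\Age\X^<$, applied successively to the substructures of $\B$.

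\begin{fac}[Ne\v set\v ril and R\"odl]\rm\label{FNR}
(\cite{NR}; see also \cite{EHN}) Each $\X\in\FAP$ has the ordered Ramsey property.
\end{fac}

A {\it translation} from $\X$ to $\Y$ is a sequence $\Phi$ of bijections $\Phi_n:K_n(\X)\to K_n(\Y)$, $n<\o$, such that
\begin{equation}\label{EQ1}
\Phi_k(\B^e)=\Phi_n(\B)^e, \quad\mbox{for all }\B\in K_n(\X)\mbox{ and all increasing }e:k\to n .
\end{equation}
An {\it $m$-translation} is defined in the same way, with $n\leq m$. The inverse maps form a translation as well, and $\Phi_{n+1}$ maps $\ext\B$ bijectively onto $\ext\Phi_n(\B)$. By (\ref{EQ1}), for each linear order $<$ on $X$ there is a unique structure $\Phi(\X,<)$ on $X$, of the language of $\Y$, in which each increasing $n$-tuple $\bar x$ has the type $\Phi_n(\tp_\X\bar x)$.

\begin{fac}\rm\label{Ftr}
For $\X,\Y\in\SAP$ there is a translation from $\X$ to $\Y$ iff $\X^<$ and $\Y^<$ are bi-definable via an order isomorphism.
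\end{fac}
\dok
The orbits of $\Aut\X^<$ on increasing $n$-tuples correspond to the members of $K_n(\X)$. So an order isomorphism conjugating the groups induces a translation. Conversely, let $\Phi$ be a translation, $\X^<=\la\X,<\ra$ and $\W=\Phi(\X,<)$. By (\ref{EQ1}), $\Phi$ matches the ordered one-point extensions of each finite substructure of $\la\X,<\ra$ with those of the corresponding substructure of $\la\W,<\ra$. So $\la\W,<\ra$ has the extension property and is isomorphic to $\Y^<$. Since the maps $\Phi_n$ are injective, $\la\W,<\ra$ and $\la\X,<\ra$ have the same automorphisms.
\hfill $\Box$

\section{General results}\label{S3}
The statements of this section concern arbitrary structures with strong amalgamation. The first one says that the topological notions introduced above are visible in the poset of copies. Let $\M(\X)$ be the two-sorted structure $\la X,P(X),\in,\P(\X)\ra$, in which $\P(\X)$ is a unary predicate. The relations of $\X$ are {\it not} a part of $\M(\X)$.

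\begin{te}\rm\label{Tdef}
For $\X\in\SAP$ the following holds, by parameter-free formulas which do not depend on $\X$.

(a) $\M(\X)$ is interpretable in the poset $\P(\X)$.

(b) The relations ``$U$ is dense (nowhere dense, tame) in the copy $A$'' are definable in $\M(\X)$.
\end{te}
\dok
(a) The coatoms of $\P(\X)$ are the sets $X\setminus\{x\}$, and $x\in A$ iff $A\not\subset X\setminus\{x\}$. If $D_1$ and $D_2$ are disjoint dense sets, then each $U\subset X$ is the intersection of the copies $D_1\cup U$ and $D_2\cup U$. So points are coded by coatoms, and sets by pairs of copies.

(b) We may assume that $A=X$, and we prove three equivalences.

First, {\it $D$ is dense iff all its supersets are copies} (compare \cite{KK2}). Necessity follows from Fact \ref{Fbasic}(c). If $D$ misses an orbit over $F$, then $D\cup F$ is not a copy.

Second, {\it $N$ is nowhere dense iff $D\setminus N$ is dense for each dense $D$}. Necessity is evident. If $N$ meets all orbits contained in an orbit $O$, then $D=(X\setminus O)\cup N$ is dense, while $D\setminus N$ misses $O$.

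Third, {\it $U$ is tame iff $(D_1\cap U)\cup(D_2\setminus U)$ is dense for all dense $D_1,D_2$}. Again, necessity is evident. If $U$ is not tame, then there is an orbit $O$ such that each orbit contained in $O$ meets both $U$ and $X\setminus U$. The sets $D_1=X\setminus(O\cap U)$ and $D_2=X\setminus(O\setminus U)$ are dense, while $(D_1\cap U)\cup(D_2\setminus U)$ misses $O$.
\kdok

For a finite $F\subset X$ we call a set $U\subset X$ {\it $F$-tame} iff $U\cap A$ is tame in $A$ for {\it each} copy $A\supset F$. By Theorem \ref{Tdef} this notion is definable in $\M(\X)$. Each orbit over $F$ is $F$-tame, because each orbit of $A$ contains an orbit of $A$ over a superset of $F$. We consider the converse condition:
\begin{itemize}
\item[(T)] for each finite $F\subset X$, each $F$-tame set $U$ and each orbit $O$ over $F$, one of the sets $O\cap U$ and $O\setminus U$ is nowhere dense.
\end{itemize}

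\begin{te}\rm\label{Tabc}
For $\X,\Y\in\SAP$ and the conditions of Theorem \ref{Tmain} we have (c) $\Rightarrow$ (a) $\Rightarrow$ (b). If $\X$ and $\Y$ satisfy (T), then (b) $\Rightarrow$ (c).
\end{te}
\dok
(c) $\Rightarrow$ (a). Let $f$ be an asymptotic isomorphism. By Fact \ref{Fbasic}(a), it induces a bijection between the orbits over $F$ and those over $f[F]$, and $f^{-1}$ is an asymptotic isomorphism too. A copy $A\supset F$ has infinite intersection with each orbit over $F$, so $f[A]$ meets each orbit over $f[F]$. By Fact \ref{Fbasic}(c), $f$ and $f^{-1}$ map copies to copies. The implication (a) $\Rightarrow$ (b) is trivial.

(b) $\Rightarrow$ (c). We assume that the languages $L_\X$ and $L_\Y$ are disjoint. By Theorem \ref{Tdef}(a), $\M(\X)$ and $\M(\Y)$ are elementarily equivalent. By Robinson's joint consistency theorem, the theories of their expansions by the relations of $\X$ and of $\Y$, respectively, have a common model. Let $Z$ be its set of points. We regard the elements of its second sort as subsets of $Z$, and call them {\it small} or {\it $F$-tame} iff they satisfy the formulas for ``nowhere dense'' or ``$F$-tame''.

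For a finite $F\subset Z$, the quantifier-free $L_\X$-types over $F$ partition $Z\setminus F$ into finitely many {\it $\X$-classes}; we define {\it $\Y$-classes} similarly. For each fixed size of $F$, the following statements transfer to the common model:
\begin{itemize}
\item[(i)] the small sets form an ideal in the Boolean algebra of sets of the second sort;
\item[(ii)] each class over $F$, of either kind, belongs to the second sort, is $F$-tame, and is not small;
\item[(iii)] if $O$ is a class over $F$, of either kind, and $U$ is $F$-tame, then $O\cap U$ or $O\setminus U$ is small.
\end{itemize}

\begin{cla}\rm\label{Ctheta}
For each finite $F\subset Z$ there is a bijection $\theta_F$ from the $\X$-classes over $F$ onto the $\Y$-classes over $F$ such that all sets $O\triangle\theta_F(O)$ are small.
\end{cla}
\dok
By (i) and (ii), each $\X$-class $O$ has a non-small intersection with some $\Y$-class $O'$, and vice versa. For such a pair, two applications of (iii) show that $O\setminus O'$ and $O'\setminus O$ are small. Since classes of the same kind are disjoint and not small, $O$ and $O'$ determine each other.
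\kdok

Call $z\in Z\setminus F$ {\it good over} $F$ iff $z\in O\cap\theta_F(O)$ for some $O$. The other points of $Z\setminus F$ form a small set. We construct injective sequences $x_n\in X$, $y_n\in Y$ and $z_n\in Z$ such that $x_n\mapsto z_n$ is an $L_\X$-embedding, $y_n\mapsto z_n$ is an $L_\Y$-embedding, and $z_n$ is good over all subsets of $\{z_i:i<n\}$.

Fix enumerations of $X$ and $Y$. For even $n$, let $x_n$ be the first unused point of $X$. The $L_\X$-structure on $Z$ is elementarily equivalent to $\X$, so it has the extension property, and the possible images of $x_n$ form an $\X$-class over $\{z_i:i<n\}$. By (i) and (ii) this class contains a point $z_n$ which is good over all subsets of $\{z_i:i<n\}$. The $L_\Y$-structure on $Z$ has the same age as $\Y$, so the extension property of $\Y$ gives $y_n$. For odd $n$ we interchange the roles of $\X$ and $\Y$.

Now $x_n\mapsto y_n$ is a bijection from $X$ onto $Y$. Let $I\subset\o$ be finite and let $j,k$ exceed all elements of $I$. By goodness, $z_j$ and $z_k$ are in the same $\X$-class over $\{z_i:i\in I\}$ iff they are in the same $\Y$-class. So $x_j$ and $x_k$ are in the same orbit over $\{x_i:i\in I\}$ iff $y_j$ and $y_k$ are in the same orbit over $\{y_i:i\in I\}$. Thus our bijection is an asymptotic isomorphism.
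\kdok

The next theorem connects asymptotic isomorphisms with translations. Its first part generalizes the proof of Theorem \ref{TKT}. In the second part we adapt the method of canonical functions (see \cite{BPT}); the additional point is to keep the resulting maps on types bijective.

\begin{te}\rm\label{Ttr}
Let $\X,\Y\in\SAP$.

(A) If there is a translation from $\X$ to $\Y$, then there is an asymptotic isomorphism of $\X$ and $\Y$.

(B) If $\X$ has the ordered Ramsey property, then the converse is true.
\end{te}
\dok
(A) Let $\Phi$ be a translation, let $<$ order $X$ in type $\o$, and let $\W=\Phi(\X,<)$. If $\bar x$ lists an $n$-element set $F$ increasingly, then $\tp_\W(\bar xx)=\Phi_{n+1}(\tp_\X(\bar xx))$ for all $x$ above $F$, and hence for all but finitely many $x$. The orbits of $\X$ are infinite, and $\Phi_{n+1}$ maps $\ext\tp_\X\bar x$ bijectively onto $\ext\tp_\W\bar x$. So $\W$ has the extension property, $\W\cong\Y$, and the identity is an asymptotic isomorphism of $\X$ and $\W$.

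(B) We may assume that $X=Y$ and that the identity is an asymptotic isomorphism. Let $\bar x$ be an injective tuple. The orbits of $\X$ over its range correspond to the members of $\ext\tp_\X\bar x$, and similarly for $\Y$. So there is a bijection $\theta_{\bar x}:\ext\tp_\X\bar x\to\ext\tp_\Y\bar x$ such that
\begin{equation}\label{EQ2}
\tp_\Y(\bar xx)=\theta_{\bar x}(\tp_\X(\bar xx))
\end{equation}
for all but finitely many $x$. We colour $\bar x$ by the pair $\la\tp_\Y\bar x,\theta_{\bar x}\ra$.

Fix $m<\o$. The tuples of length $\leq m$ receive finitely many colours. Take $\B\in K_l(\X)$, for some $l$, such that each member of $\bigcup_{n\leq m}K_n(\X)$ is of the form $\B^e$. Let $\C\in K_N(\X)$ be given by the ordered Ramsey property for $\B$ and this number of colours. Since orbits are infinite, we can choose, one by one, the points of a tuple $\la x_0,\dots,x_{N-1}\ra$ of type $\C$ so that (\ref{EQ2}) holds whenever $x=x_j$ and $\bar x$ is a subsequence of $\la x_i:i<j\ra$. By the choice of $\C$, this tuple has a subsequence $\bar b$ of type $\B$ with the following property: the colour of a subsequence of $\bar b$ of length $n\leq m$ depends only on its type $\A\in K_n(\X)$. We denote this colour by $\la\Phi_n(\A),\theta_\A\ra$.

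All members of $K_n(\X)$, $n\leq m$, occur in $\bar b$, so the maps $\Phi_n$ are everywhere defined and satisfy (\ref{EQ1}). Let $n<m$, $\A\in K_n(\X)$ and $\A'\in\ext\A$. Applying (\ref{EQ2}) to a subsequence of $\bar b$ of type $\A'$, we obtain $\Phi_{n+1}(\A')=\theta_\A(\A')$. Thus $\Phi_{n+1}$ maps $\ext\A$ bijectively onto $\ext\Phi_n(\A)$. Since $K_0(\X)$ and $K_0(\Y)$ are singletons, induction shows that all $\Phi_n$, $n\leq m$, are bijections.

So for each $m$ the finite set of $m$-translations is non-empty, and K\"onig's lemma gives a translation.
\kdok

The last statement of this section transfers (T) from one structure to another.

\begin{te}\rm\label{Ttransfer}
Let $\X,\Y\in\SAP$ have elementarily equivalent posets of copies, and let $\X$ satisfy (T).

(a) For each finite $F\subset Y$ there are only finitely many $F$-tame subsets of $Y$, modulo nowhere dense sets.

(b) If no group $\Aut_F\Y$, for finite $F\subset Y$, has a proper open subgroup of finite index, then $\Y$ satisfies (T).
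\end{te}
\dok
(a) Let $n=|F|$, and let $\X$ have at most $k$ orbits over any $n$-element set $E$. By (T), among any $2^k+1$ subsets of $X$ which are $E$-tame, two have nowhere dense symmetric difference. By Theorem \ref{Tdef} the same is true in $\Y$.

(b) Let $U$ be $F$-tame. The set of $g\in\Aut_F\Y$ for which $g[U]\triangle U$ is nowhere dense is a Borel subgroup. It has finite index by (a), so it is open by Pettis' theorem (see \cite{Kec}), and hence equals $\Aut_F\Y$. Suppose that $O$ is an orbit over $F$ and that neither $O\cap U$ nor $O\setminus U$ is nowhere dense. Since $U$ is tame, there are orbits $O_1\subset O\cap U$ and $O_2\subset O\setminus U$. Some $g\in\Aut_F\Y$ moves a point of $O_1$ into $O_2$. Then $g[O_1]\cap O_2$ contains an orbit and is included in $g[U]\setminus U$. A contradiction.
\hfill $\Box$

\section{Copies of structures with free amalgamation}\label{S4}
Now we show that free amalgamation implies (T). If a set $U$ splits an orbit in an essential way, we construct a copy in which $U$ and its complement are both dense in one orbit.

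\begin{te}\rm\label{TT}
Each $\X\in\FAP$ satisfies (T).
\end{te}
\dok
Let $U$ be $F$-tame and let $O$ be an orbit over $F$. Suppose that neither $O\cap U$ nor $O\setminus U$ is nowhere dense.

\begin{cla}\rm\label{Csep}
After replacing $U$ by its complement, if necessary, there are finite sets $E_1,E_2$ with $E_1\cap E_2=F$, and orbits $O_i\subset O$ over $E_i$, such that $O_1\subset U$ and $(O_2\setminus E_1)\cap U=\emptyset$.
\end{cla}
\dok
Since $U$ is tame in $X$, each of the sets $O\cap U$ and $O\setminus U$ contains an orbit. Refining these two orbits, we assume that they are over the same finite set $E_1\supset F$. The cofinite set $X'=X\setminus(E_1\setminus F)$ is a copy containing $F$, so $U\cap X'$ is tame in $X'$. Thus there are a finite set $E_2$, with $F\subset E_2\subset X'$, and an orbit $O_2\subset O$ over $E_2$, such that $O_2\cap X'=O_2\setminus E_1$ is included in $U$ or disjoint from $U$. By symmetry we assume the latter, and we take for $O_1$ an orbit over $E_1$ contained in $O\cap U$.
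\kdok

Pick $x_i\in O_i$. Since $x_1,x_2\in O$, the structures on $F\cup\{x_1\}$ and $F\cup\{x_2\}$ are isomorphic over $F$. We amalgamate $E_1\cup\{x_1\}$ and $E_2\cup\{x_2\}$ over them, and extend the amalgam to a structure $\B\cong\X$. In this way we obtain a point $b\in B$ and embeddings
$$
\pi_i:E_i\cup\{x_i\}\to\B,\qquad \pi_i(x_i)=b,\qquad i=1,2,
$$
which fix $F$ pointwise. We may assume that $B\cap X=F$.

Let $Q$ be the orbit of $b$ in $\B$ over $\pi_1[E_1]\cup\pi_2[E_2]$. By Fact \ref{Fbasic}(d) there is a partition $Q=Q_1\cup Q_2$ such that both parts meet each orbit of $\B$ contained in $Q$. For $i=1,2$, let $\W_i$ be the structure on $E_i\cup Q_i$ for which the map $(\pi_i\!\upharpoonright\! E_i)\cup\mathrm{id}_{Q_i}$ is an embedding into $\B$. In $\W_i$, each point of $Q_i$ has the same quantifier-free type over $E_i$ as $x_i$ has in $\X$. Finally, let $\W_0$ be the substructure of $\X$ on $E_1\cup E_2$.

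For $i=1,2$ we have
$$
B\cap W_0=W_1\cap W_2=F,\qquad B\cap W_i=F\cup Q_i,\qquad W_0\cap W_i=E_i ,
$$
and on each of these intersections the two structures agree. So $\B$, $\W_0$, $\W_1$ and $\W_2$ are induced substructures of their union $\W$, whose domain is $B\cup E_1\cup E_2$.

\begin{cla}\rm\label{Cage}
$\Age\W\subset\Age\X$.
\end{cla}
\dok
All finite substructures of the four pieces $\B,\W_0,\W_1,\W_2$ belong to $\Age\X$. By Fact \ref{Firr} it is sufficient to show that each finite irreducible $T\subset W$ is contained in one piece. Note that each two points of $T$ lie in a common piece.

Suppose that $T\not\subset B$ and $T\not\subset W_0$. Then $T$ contains a point $e\in E_i\setminus F$, for some $i\in\{1,2\}$, and a point $u\in B\setminus F$. The only pieces containing $e$ are $\W_0$ and $\W_i$, so $T\cap(B\setminus F)\subset Q_i$. In particular $u\in Q_i$, and the only pieces containing $u$ are $\B$ and $\W_i$. Hence $T\setminus B\subset E_i$, and $T\subset W_i$.
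\kdok

By Fact \ref{Fbasic}(b) there is an embedding $h:\W\to\X$ which is the identity on $E_1\cup E_2$. Then $A=h[B]$ is a copy containing $F$, and $h[Q]$ is an orbit of $A$. By the definition of $\W_i$ we have $h[Q_i]\subset O_i\setminus(E_1\cup E_2)$. So Claim \ref{Csep} gives $h[Q_1]\subset U$ and $h[Q_2]\cap U=\emptyset$. Thus each orbit of $A$ contained in $h[Q]$ meets both $U$ and its complement, and $U\cap A$ is not tame in $A$. A contradiction.
\kdok

\noindent{\bf Proof of Theorem \ref{Tmain}. }
By Theorems \ref{TT} and \ref{Tabc}, conditions (a), (b) and (c) are equivalent. By Fact \ref{FNR}, Theorem \ref{Ttr} and Fact \ref{Ftr}, they hold iff $\X^<$ and $\Y^<$ are bi-definable via an order isomorphism. So (c) $\Rightarrow$ (d), and (d) $\Rightarrow$ (e) is evident.

(d) $\Rightarrow$ (c). The reverse of a generic ordering is again generic, so it is sufficient to prove the following.

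\begin{cla}\rm\label{Corder}
Let $\X\in\FAP$ and $\Y\in\SAP$ have the same domain, and let $\la\X,<\ra$ and $\la\Y,\prec\ra$ be generic orderings with the same automorphism group $G$. Then $\prec$ is $<$ or its reverse.
\end{cla}
\dok
Call two points {\it free} iff they do not occur in a common tuple of the two-element substructure of $\X$ which they induce. By free amalgamation and genericity, each $G$-orbit of points contains, in each open interval of $<$, a point which is free from any finitely many given points. For $G$-orbits $P$ and $Q$, the free pairs $\la a,b\ra\in P\times Q$ with $a<b$ form one $G$-orbit. So either all of them satisfy $a\prec b$, or none does.

Fix $P$. Reversing $<$, if necessary, we assume that the two orders agree on the free pairs in $P$. Between any two points of $P$ there is a point of $P$ free from both, so the orders agree on $P$.

Let $Q$ be any $G$-orbit of points. Since $\prec$ is generic, there are $a,a'\in P$ and $b\in Q$ with $a\prec b\prec a'$. Take $z,z'\in P$, free from $b$, such that $z<a,b$ and $z'>a',b$. Then $z\prec a\prec b$ and $b\prec a'\prec z'$. Hence the orders agree on all free pairs having a point in $P$. Finally, between any $c<c'$ there is a point of $P$ free from both, which gives $c\prec c'$.
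\kdok

(e) $\Rightarrow$ (d). Let $G=\Aut\X^<$, and let $G_F$ denote the pointwise stabilizer of $F$. We use the standard method of recognizing points by their stabilizers.

\begin{cla}\rm\label{Copen}
Each open subgroup $V$ of $G$ is of the form $G_F$, for a finite set $F$.
\end{cla}
\dok
First we show that, for finite $C$, the group $G_C$ acts primitively on each of its orbits $O\subset X\setminus C$. Call distinct $u,v\in O$ {\it free over} $C$ iff they do not occur in a common tuple of the substructure of $\X$ on $C\cup\{u,v\}$. The increasing pairs of this kind form one $G_C$-orbit. Let $\sim$ be an invariant equivalence relation on $O$, and let $a\sim b$, where $a\neq b$. Free amalgamation over $C\cup\{a\}$ gives a conjugate $b'$ of $b$ under $G_{C\cup\{a\}}$ such that $b$ and $b'$ are free over $C$. Then $b\sim a\sim b'$, so all pairs which are free over $C$ are equivalent. For any two points of $O$ there is a third one which is free from both over $C$. So $\sim$ has only one class.

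Now let $F$ be a minimal finite set with $G_F\subset V$, and suppose that $g\in V\setminus G_F$. Since $g$ preserves $<$, there is $a\in F\setminus g[F]$. Let $C=F\setminus\{a\}$. The group $V\cap G_C$ contains $G_F$, which is a maximal subgroup of $G_C$ by primitivity. It also contains $G_{C\cup g[F]}$, which moves $a$. Thus $G_C\subset V$, contrary to the minimality of $F$.
\kdok

Since $G_E\subset G_F$ iff $F\subset E$, the map $x\mapsto G_{\{x\}}$ is a bijection from $X$ onto the set of maximal proper open subgroups of $G$. It turns the action on $X$ into the action by conjugation. The same holds for $\Aut\Y^<$. So each isomorphism of the two topological groups is induced by a bijection from $X$ onto $Y$, and (d) is true.
\hfill $\Box$

\section{Applications to graphs and hypergraphs}\label{S5}
We have shown that, for $\X,\Y\in\FAP$, the posets $\P(\X)$ and $\P(\Y)$ are isomorphic iff there is a translation from $\X$ to $\Y$. In particular, the poset $\P(\X)$ determines all the numbers $|K_n(\X)|$.

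\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{Tcons}. }
(I) Let $r$ bound the arities in the given language. A structure of that language is determined by its substructures of size $\leq r$. So, by (\ref{EQ1}), a translation from $\X$ to $\Y$ is determined by $\Phi_0,\dots,\Phi_r$, for which there are finitely many possibilities. In turn, the translation determines $\Age\Y$, and hence $\Y$.

(II) Let $m$ bound the arities in both languages and the sizes of all forbidden structures. It is sufficient to show that each $m$-translation $\Phi$ extends to a translation, since the existence of an $m$-translation can be checked by a finite search. For $n>m$ and $\B\in K_n(\X)$, let $\Phi_n(\B)$ be the unique structure on $n$ such that $\Phi_n(\B)^e=\Phi_k(\B^e)$, for all increasing $e:k\to n$ with $k\leq m$. It contains no forbidden structure, so it belongs to $K_n(\Y)$. We extend $\Phi^{-1}$ in the same way. Structures of both languages are determined by their substructures of size $\leq m$, so the two extensions are mutually inverse and satisfy (\ref{EQ1}).

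(III) Complementation does not change the set of copies. Conversely, let $\Phi$ be a translation from $\X$ to $\Y$, where $\X$ is $k$-uniform. By free amalgamation $\X$ has a non-edge. So $|K_n(\X)|=1$ for $n<k$, and $|K_k(\X)|=2$. Hence $\Y$ is $k$-uniform as well, and $\Phi_k$ either preserves or interchanges the edge and the non-edge. By (\ref{EQ1}), $\Age\Y$ is the age of $\X$ or of its complement.

(IV) Let $\BG_{\mu\nu}$ be the disjoint union of $\mu$ complete graphs of size $\nu$. By the theorem of Lachlan and Woodrow \cite{LW}, up to complementation the graphs in question are $\Rado$, the graphs $\BH_n$ for $n\geq3$, and the graphs $\BG_{\mu\nu}$ with $\mu\nu=\o$. The copies of $\BG_{\o n}$, for finite $n$, are the infinite unions of components, so $\P(\BG_{\o n})\cong\la[\o]^\o,\subset\ra$. Since $\BG_{1\o}$ is the complement of $\BG_{\o1}$, it remains to separate the posets of $\Rado$, $\BH_n$, $\BG_{m\o}$ for $1\leq m<\o$, and $\BG_{\o\o}$.

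For $\Rado$ and the graphs $\BH_n$ we use (III). The graph $\BG_{m\o}$ has the same copies as the structure in $\FAP$ consisting of $m$ unary predicates which name its components. For that structure $|K_1|=m$ and $|K_2|=m^2$, while for $\Rado$ and $\BH_n$ we have $|K_1|=1$ and $|K_2|=2$. Finally, $\BG_{\o\o}\in\SAP$, and each orbit of a copy of $\BG_{\o\o}$ contains an orbit lying in a single component. So the components of $\BG_{\o\o}$ are $\emptyset$-tame. They are pairwise disjoint and none is nowhere dense. By Theorems \ref{TT} and \ref{Ttransfer}(a), $\P(\BG_{\o\o})$ is not isomorphic to $\P(\X)$ for any $\X\in\FAP$.
\kdok

Let ${\mathcal H}$ be the set of copies of the Rado graph. As in \cite{CLPTW}, let $\Aut({\mathcal H})$ be the group of permutations of vertices preserving ${\mathcal H}$, and $\mathrm{FSym}$ the group of finitary permutations. Let $\mathrm{FAut}({\mathcal H})$ be the group of permutations $g$ for which there is a finite set $S$ such that $g[A\setminus S],g^{-1}[A\setminus S]\in{\mathcal H}$, for all $A\in{\mathcal H}$. It is left open in \cite{CLPTW} whether the inclusion $\Aut({\mathcal H})\cdot\mathrm{FSym}\subset\mathrm{FAut}({\mathcal H})$ is proper. Tame sets give a short answer.

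\begin{te}\rm
$\Aut({\mathcal H})\cdot\mathrm{FSym}\neq\mathrm{FAut}({\mathcal H})$.
\end{te}
\dok
Let $a$ be a vertex and $N$ the set of its neighbours. Let $D\not\ni a$ be a dense set with dense complement. Expanding $\Rado\setminus\{a\}$ by $N$, or by $D$, we obtain the Fra\"{\i}ss\'e limit of the finite graphs with a unary predicate. So $\Rado\setminus\{a\}$ has an automorphism $g$ with $g[N]=D$. Putting $g(a)=a$, we have $g\in\mathrm{FAut}({\mathcal H})$, with $S=\{a\}$.

By Theorem \ref{Tdef}(b), each $h\in\Aut({\mathcal H})$ maps the tame set $N$ to a tame set. Since $D$ is not tame, $h[N]\triangle D$ is infinite. So $g$ differs from each such $h$ at infinitely many vertices.
\hfill $\Box$

\section{Copies of structures without free amalgamation}\label{S6}
In the equivalence of (a)--(d), free amalgamation is needed for only one of the two structures. For the other one it is sufficient to have strong amalgamation and, for example, weak elimination of imaginaries. More generally:

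\begin{te}\rm\label{Text}
Let $\X\in\FAP$ and $\Y\in\SAP$, and suppose that no group $\Aut_F\Y$, for finite $F\subset Y$, has a proper open subgroup of finite index. Then conditions (a)--(d) of Theorem \ref{Tmain} are equivalent.
\end{te}
\dok
If (b) holds, then $\X$ and $\Y$ satisfy (T), by Theorems \ref{TT} and \ref{Ttransfer}(b). So (a), (b) and (c) are equivalent by Theorem \ref{Tabc}. The equivalence (c) $\Leftrightarrow$ (d) follows from Fact \ref{FNR}, Theorem \ref{Ttr}, Fact \ref{Ftr} and Claim \ref{Corder}.
\kdok

On the other hand, Theorem \ref{Tmain} does not extend to the whole class $\SAP$.

\begin{ex}\rm
Colour the rationals by two colours, both dense. The dense local order $\BS(2)$ is the tournament on $\Q$ in which, for $x<y$, we have $x\to y$ iff $x$ and $y$ have the same colour. Let $\C_2$ be $\Q$ with its cyclic order and with predicates for the two colours. Both structures belong to $\SAP$.

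In both structures, the orbits over a set $\{q_1<\dots<q_n\}$, $n\geq1$, are the colour classes of the intervals $(q_i,q_{i+1})$, together with two outer orbits. An outer orbit is the union of a colour class of $(-\infty,q_1)$ and a colour class of $(q_n,\infty)$. The two colours are equal in $\C_2$ and different in $\BS(2)$. By Fact \ref{Fbasic}(c), in either case a set $A$ is a copy iff it is infinite, it contains points of both colours between any two of its points, and it has at most one end point (compare \cite{KT2}). So $\P(\BS(2))=\P(\C_2)$. But $\BS(2)$ has one orbit over $\emptyset$ and $\C_2$ has two, so (c) and (d) fail.
\end{ex}

The two structures in this example have a common Ramsey expansion, the two-coloured rational line. We do not know whether two structures from $\SAP$, whose ages are Ramsey classes and whose posets of copies are isomorphic, must be bi-definable.

\footnotesize
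\begin{thebibliography}{99}
\bibitem{BPT} M. Bodirsky, M. Pinsker, T. Tsankov, Decidability of definability, J. Symbolic Logic 78 (2013) 1036--1054.
\bibitem{CLPTW} P. Cameron, C. Laflamme, M. Pouzet, S. Tarzi, R. Woodrow, Overgroups of the automorphism group of the Rado graph, arXiv:1205.3717.
\bibitem{EHN} D. M. Evans, J. Hubi\v cka, J. Ne\v set\v ril, Ramsey properties and extending partial automorphisms for classes of finite structures, Fund. Math. 253 (2021) 121--153.
\bibitem{GT} O. Guzm\'an, S. Todor\v cevi\'c, Forcing with copies of the Rado and Henson graphs, Ann. Pure Appl. Logic 174 (2023).
\bibitem{Hen} C. W. Henson, Countable homogeneous relational structures and $\aleph_0$-categorical theories, J. Symbolic Logic 37 (1972) 494--500.
\bibitem{Hod} W. Hodges, Model Theory, Cambridge University Press, 1993.
\bibitem{Kec} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.
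\bibitem{KPT} A. S. Kechris, V. G. Pestov, S. Todor\v cevi\'c, Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups, Geom. Funct. Anal. 15 (2005) 106--189.
\bibitem{Kdif} M. S. Kurili\'c, Different similarities, Arch. Math. Logic 54 (2015) 839--859.
\bibitem{KK} M. S. Kurili\'c, B. Kuzeljevi\'c, Maximal chains of isomorphic subgraphs of countable ultrahomogeneous graphs, Adv. Math. 264 (2014) 762--775.
\bibitem{KK2} M. S. Kurili\'c, B. Kuzeljevi\'c, Positive families and Boolean chains of copies of ultrahomogeneous structures, C. R. Math. 358 (2020) 791--796.
\bibitem{KK3} M. S. Kurili\'c, B. Kuzeljevi\'c, Antichains of copies of ultrahomogeneous structures, arXiv:1904.00656.
\bibitem{KT} M. S. Kurili\'c, S. Todor\v cevi\'c, Copies of the random graph, Adv. Math. 317 (2017) 526--552.
\bibitem{KT2} M. S. Kurili\'c, S. Todor\v cevi\'c, Posets of copies of countable ultrahomogeneous tournaments, arXiv:2310.09860.
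\bibitem{LW} A. H. Lachlan, R. E. Woodrow, Countable ultrahomogeneous undirected graphs, Trans. Amer. Math. Soc. 262 (1980) 51--94.
\bibitem{LPSW} C. Laflamme, M. Pouzet, N. Sauer, R. Woodrow, The poset of copies for automorphism groups of countable relational structures, arXiv:2002.04771.
\bibitem{NR} J. Ne\v set\v ril, V. R\"odl, Partitions of finite relational and set systems, J. Combin. Theory Ser. A 22 (1977) 289--312.
\end{thebibliography}
\end{document}
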